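\documentclass[a4paper, 11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{array,tabularx}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{letthm}{Theorem}
\renewcommand{\theletthm}{\Alph{letthm}}
\newtheorem*{question}{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Map}{\mathrm{Map}_\ast}

\title{Gyrations of Projective Planes and Symmetries of the Hopf Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

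\begin{document}

\begin{abstract}
A gyration of a manifold is formed by surgery on its product with a sphere, and depends on a choice of twisting. Chenery and Theriault studied the homotopy types of the gyrations of the complex, quaternionic and octonionic projective planes by computing attaching maps and unstable composition products. We give a short proof of their classification theorem, and of their answers on gyration stability, that needs neither computation. Symmetries of the Hopf map produce diffeomorphisms between gyrations, and one Hopf invariant argument excludes all further homotopy equivalences. It follows that for twistings in the stable range the smooth and homotopy classifications agree, with at most two types in each index. This settles one count left open by Chenery and Theriault and corrects another.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

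A recurring problem in the classification of manifolds is to decide whether two ways of gluing the same pieces give the same result, either up to diffeomorphism or up to homotopy equivalence. Gyrations are a basic instance. They go back to Gonz\'alez Acu\~na \cite{GA}, and they occur in the topology of intersections of quadrics \cite{GL} and in the study of free circle and torus actions \cite{Du, GR}. Their homotopy theory is developed in \cite{HT23, HT25}, and their dependence on the gluing is examined for projective planes in \cite{CT} and for products in \cite{Ch25, Ch26}. This paper concerns the projective planes.

Let $M$ be a closed oriented smooth $n$-manifold and let $k\geq2$. A \emph{twisting} is a class $\tau\in\pi_{k-1}(\SO(n))$. A smooth representative gives a diffeomorphism $t(a,x)=(\tau(x)a,x)$ of $S^{n-1}\times S^{k-1}$, and the \emph{$k$-gyration of $M$ by $\tau$} is
\[
\G^k_\tau(M)=\big((M-\mathrm{Int}(D^n))\times S^{k-1}\big)\cup_t\big(S^{n-1}\times D^k\big).
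\]
Homotopic representatives give isotopic gluings, so the diffeomorphism type depends only on the class $\tau$. Chenery and Theriault \cite{CT} posed two questions.

\begin{question}[GSI]
Is the homotopy type of $\G^k_\tau(M)$ independent of $\tau$?
\end{question}

\begin{question}[GSII]
How many homotopy types occur among the manifolds $\G^k_\tau(M)$, for fixed $M$ and $k$?
\end{question}

\noindent When GSI has a positive answer, $M$ is called \emph{$\G^k$-stable}.

Let $\F$ be $\C$, $\HH$ or $\OO$, of real dimension $m$, and take $M=\F P^2$. As in \cite{CT} we consider the indices $k<2m$, for which $\pi_{k-1}(\SO(2m))$ is a stable group. By Bott periodicity it is $\Z/2$ if $k\equiv1,2\pmod 8$, it is $\Z$ if $k\equiv0,4\pmod 8$, and otherwise it is zero. The table lists all the cases in which it is non-zero, with the answers proved here and the counts stated in \cite{CT}.

\begin{center}
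\vspace{5pt}
\begin{tabularx}{\columnwidth}{|l|l|l|l|X|X|}
\hline
$M$ & $k$ & GSI? & GSII? & Count in \cite{CT} & cf. \\ \hline
$\C P^2$ & 2 & Yes & 1 & 1 & Theorem \ref{thm:assoc} \\ \hline
$\HH P^2$ & 2 & No & 2 & 2 & Theorem \ref{thm:h2} \\
 & 4 & Yes & 1 & 1 & Theorem \ref{thm:assoc} \\ \hline
$\OO P^2$ & 2 & No & 2 & 2 & Theorem \ref{thm:o2} \\
 & 4 & No & 2 & 2, 3 or 5 & Theorem \ref{thm:o4} \\
 & 8, 9, 10 & Yes & 1 & 1 & Theorem \ref{thm:o8} \\
 & 12 & No & 2 & 4, 6 or 10 & Theorem \ref{thm:o4} \\ \hline
\end{tabularx}
\vspace{5pt}
\end{center}

\begin{rem*}
The last row agrees with \cite{CT} on GSI but contradicts it on GSII. The counts $4$, $6$ and $10$ rely on a $3$-primary distinction between gyrations that turn out to be diffeomorphic. Details are in Remark \ref{rem:three}.
\end{rem*}

Our first aim is a simple proof of the classification theorem of \cite{CT}.

\begin{letthm}[Chenery--Theriault]\label{thm:A}
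Let $\tau,\omega\in\pi_1(\SO(2m))$. Then:
\begin{enumerate}
\item[(i)] $\G^2_\tau(\C P^2)\simeq\G^2_0(\C P^2)$;
\item[(ii)] $\G^2_\tau(\HH P^2)\simeq\G^2_\omega(\HH P^2)$ if and only if $\tau=\omega$;
\item[(iii)] $\G^2_\tau(\OO P^2)\simeq\G^2_\omega(\OO P^2)$ if and only if $\tau=\omega$.
\end{enumerate}
\end{letthm}

The same method gives the whole table, and gives it up to diffeomorphism. Call a twisting \emph{even} if it is divisible by $2$, and \emph{odd} otherwise.

\begin{letthm}\label{thm:B}
Let $2\leq k<2m$ and $\tau,\omega\in\pi_{k-1}(\SO(2m))$.
\begin{enumerate}
\item[(i)] If $(\F,k)$ is $(\HH,2)$, $(\OO,2)$, $(\OO,4)$ or $(\OO,12)$, then $\G^k_\tau(\F P^2)$ and $\G^k_\omega(\F P^2)$ are diffeomorphic when $\tau-\omega$ is even, and are not homotopy equivalent when it is odd.
\item[(ii)] In every other case $\G^k_\tau(\F P^2)$ and $\G^k_\omega(\F P^2)$ are diffeomorphic.
\end{enumerate}
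\end{letthm}

The only earlier proof of Theorem \ref{thm:A} known to us is the one in \cite{CT}. It determines the attaching map of the top cell of a gyration, works out how self-equivalences of the lower skeleton act on that map, and solves the resulting equation case by case using Toda's relations. None of these steps is needed here. A twisting that comes from symmetries of the Hopf map can simply be undone. In the other direction, the trivial gyration retracts onto $S^m$. Such a retraction of a twisted gyration gives a null-homotopic family of maps $S^{2m-1}\to S^m$, and the Hopf invariant of this family shows that $J(\tau)$ is divisible by $2$. For Theorem \ref{thm:A}, the only non-zero higher homotopy group of spheres whose value we need is $\pi_1^s\cong\Z/2$.

Several ingredients are due to others. Undoing a twisting by a family of diffeomorphisms is Duan's idea \cite[Theorem A]{Du}, stated there for $k=2$. Duan also identified $\G^2_0(\C P^2)$ and $\G^2_0(\HH P^2)$ as sphere bundles over $S^m$, which gives the retraction, and he used spin bordism to show that the two $2$-gyrations of $\HH P^2$ are not diffeomorphic \cite[Proposition 3.3 and Example 3.4]{Du}. The role of the $J$-homomorphism was recognised in \cite{CT, HT25}, and our factor of $2$ is the one that enters the octonionic computations of \cite{CT} through the Whitehead square $[\iota_8,\iota_8]$. The formula we use for the Hopf invariant is that of Boardman and Steer \cite{BS}, and the octonionic symmetries are classical. What is new is the application of that formula to families arising from gyrations, and the observation that the symmetries account for every homotopy equivalence between the gyrations in question.

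The paper has two parts. Part I proves the two general results, Proposition \ref{prop:sym} and Theorem \ref{thm:obs}. Part II applies them to each projective plane and ends with the proofs of Theorems \ref{thm:A} and \ref{thm:B}. No result of \cite{CT} is used.

\section*{\textbf{Part I: Symmetries and Obstructions}}

Fix $\F$ and $2\leq k<2m$, and write $\G_\tau$ for $\G^k_\tau(\F P^2)$. A \emph{family} in a space $Y$ is a map $S^{k-1}\to Y$, written $x\mapsto g_x$. It is \emph{null} if it is homotopic to a constant map. If $Y$ is a path-connected topological monoid then the free homotopy classes $[g_x]$ of families are the elements of $\pi_{k-1}(Y)$, and
\[
[g_xg'_x]=[g_x]+[g'_x].
\]
In particular, multiplying a family by a fixed element of $Y$ does not change its class.

\section{Gyrations and Symmetries of the Hopf Map}\label{sec:sym}

The Hopf map from the unit sphere of $\F^2$ to the unit sphere of $\F\oplus\R$ is
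\[
f\colon S^{2m-1}\longrightarrow S^m,\qquad f(y,z)=(2y\bar z,\ |y|^2-|z|^2).
\]
Its fibre over $p$ is the unit sphere of an $m$-dimensional real subspace $\ell_p\subset\F^2$. The disc bundle
\[
N=\{(p,v)\in S^m\times D^{2m} : v\in\ell_p\}
\]
has boundary $S^{2m-1}$, and $\F P^2=N\cup D^{2m}$. Therefore
\[
\G_\tau=(N\times S^{k-1})\cup_t(S^{2m-1}\times D^k).
\]
The projection $N\to S^m$ is a homotopy equivalence that restricts to $f$ on the boundary. So $\G_\tau$ is homotopy equivalent to the pushout
\begin{equation}\label{eq:pushout}
X_\tau=(S^m\times S^{k-1})\cup(S^{2m-1}\times D^k),\qquad (a,x)\sim(f(\tau(x)a),x)\ \text{ for } x\in S^{k-1},
\end{equation}
which is the model used in \cite{CT}.

\begin{defn}
Let $\Gamma$ be the compact Lie group of pairs $(A,B)\in\SO(2m)\times\SO(m+1)$ with $f\circ A=B\circ f$. A twisting is \emph{symmetric} if it is in the image of the homomorphism $\pi_{k-1}(\Gamma)\to\pi_{k-1}(\SO(2m))$ induced by $(A,B)\mapsto A$.
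\end{defn}

The symmetric twistings form a subgroup. The next argument is that of \cite[Theorem A]{Du}.

\begin{prop}\label{prop:sym}
If $\omega-\tau$ is symmetric then $\G_\tau$ is diffeomorphic to $\G_\omega$.
\end{prop}

\begin{proof}
Choose a smooth family $(A_x,B_x)$ in $\Gamma$ with $[A_x]=\omega-\tau$. Then $x\mapsto A_x\tau(x)$ represents $\omega$. Since $A_x$ carries $\ell_p$ to $\ell_{B_xp}$, the formula
\[
((p,v),x)\longmapsto((B_xp,A_xv),x)
\]
defines a diffeomorphism of $N\times S^{k-1}$. On the boundary it sends $(\tau(x)a,x)$ to $(A_x\tau(x)a,x)$. It therefore extends, by the identity of $S^{2m-1}\times D^k$, to a diffeomorphism $\G_\tau\to\G_\omega$.
\end{proof}

\section{A Hopf Invariant for Families}\label{sec:hopf}

We need the Hopf invariant as a continuous map between mapping spaces, and we use the construction of \cite{BS}.

Regard $S^j$ as the one-point compactification of $\R^j\cong(0,1)\times\R^{j-1}$, so that $S^j=\Sigma S^{j-1}$, with suspension coordinate $s\in[0,1]$. For the unit sphere $S^{2m-1}$, make this identification by stereographic projection from a point $\ast$ fixed by $\SO(2m-2)$. Do so in such a way that each element of $\SO(2m-2)$ acts as the suspension of its action on $S^{2m-2}=\R^{2m-2}\cup\{\infty\}$. For $S^m$, project from $f(\ast)$, so that $f$ is a based map.

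Let $c_1,c_2\colon S^m\to S^m$ be the two components of the pinch map:
\[
c_1(s,b)=(\min(2s,1),b),\qquad c_2(s,b)=(\max(2s-1,0),b).
\]
Every point of $S^m$ is sent to the basepoint by at least one of them. Let $T$ be the triangle $\{(s,s'):0\leq s\leq s'\leq1\}$. For a based map $g\colon S^{2m-1}\to S^m$, define
\[
h(g)\colon (T/\partial T)\wedge S^{2m-2}\longrightarrow S^m\wedge S^m,\qquad
(s,s',a)\longmapsto c_1g(s,a)\wedge c_2g(s',a).
\]
This is well defined because the right side is the basepoint when $s=0$, $s'=1$, $s=s'$ or $a=\ast$. Choosing a homeomorphism $T/\partial T\cong S^2$, we obtain a continuous map
\[
h\colon\Map(S^{2m-1},S^m)\longrightarrow\Map(S^{2m},S^{2m}).
\]

\begin{lem}\label{lem:h}
The following hold:
\begin{enumerate}
\item[(i)] for based self-maps $u$ of $S^{m-1}$ and $v$ of $S^{2m-2}$,
\[
h(\Sigma u\circ g\circ\Sigma v)=(\Sigma u\wedge\Sigma u)\circ h(g)\circ\Sigma^2v;
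\]
\item[(ii)] $h(f)$ has degree $\pm1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is immediate from the formula, since $c_1$ and $c_2$ commute with $\Sigma u$.

For (ii), note that $h(f)$ is smooth away from the preimage of the basepoint. Choose a regular value $q_1\wedge q_2\neq\ast$. Let $p_i$ be the unique point with $c_i(p_i)=q_i$, and put $K_i=f^{-1}(p_i)$. The points $p_1$ and $p_2$ are distinct and neither is the basepoint. The preimage of $q_1\wedge q_2$ is
\[
\{(s,s',a): s<s',\ (s,a)\in K_1,\ (s',a)\in K_2\}.
\]
Pushing $K_1$ to the basepoint by increasing the suspension coordinate sweeps out a singular disc with boundary $K_1$. The set above is the set of intersections of this disc with $K_2$, and the local degrees of $h(f)$ are the intersection signs, up to one overall sign. Hence the degree of $h(f)$ is, up to sign, the linking number of $K_1$ and $K_2$. These are the unit spheres of complementary subspaces of $\F^2$, so they link once.
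\end{proof}

From now on the homeomorphism $T/\partial T\cong S^2$ is chosen so that $h(f)$ has degree $1$.

\section{An Obstruction to Gyration Stability}\label{sec:obs}

Let $F_j$ be the monoid of based self-maps of $S^j$ of degree $1$. It is a path component of $\Omega^jS^j$, so $\pi_{k-1}(F_j)\cong\pi_{j+k-1}(S^j)$. Under these isomorphisms, and up to sign, $\Sigma\colon F_{j-1}\to F_j$ induces the suspension homomorphism $E$, and one-point compactification $\SO(j)\to F_j$ induces the $J$-homomorphism. As $k<2m$, the group $\pi_{k-1}(F_{2m})$ is the stable stem $\pi^s_{k-1}$.

\begin{thm}\label{thm:obs}
Suppose that $k\leq2m-2$ and $\pi_{m+k-1}(S^{2m-1})=0$. If $\G_\tau\simeq\G_0$ then $J(\tau)$ is divisible by $2$ in $\pi^s_{k-1}$.
\end{thm}

\begin{proof}
Since $k\leq 2m-2$, we may represent $\tau$ by a family in $\SO(2m-2)$. Then $\tau(x)$ acts on $S^{2m-1}$ as $\Sigma v_x$ for a family $v_x$ in $F_{2m-2}$, and $[\Sigma^2v_x]=\pm J(\tau)$.

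\smallskip
\emph{Step 1: a null family.} In the model \eqref{eq:pushout}, the space $X_0$ retracts onto $S^m$: use the projection on $S^m\times S^{k-1}$ and the map $(a,y)\mapsto f(a)$ on $S^{2m-1}\times D^k$. As $X_\tau\simeq X_0$, there is a map $r\colon X_\tau\to S^m$ that is onto in $H_m$.

The disc $D=\{\ast\}\times D^k$ is a contractible subcomplex of $X_\tau$, so we may assume that $r$ sends $D$ to the basepoint. The quotient $X_\tau/D$ has one cell in each of the dimensions $0$, $m$, $m+k-1$ and $2m+k-1$, and it follows that $H_m(X_\tau)$ is generated by any of the spheres $S^m\times\{x\}$. Thus the restrictions
\[
w_x=r|_{S^m\times\{x\}}\qquad(x\in S^{k-1})
\]
are based maps of degree $\pm1$. Composing $r$ with a reflection if necessary, they form a family in $F_m$. The restrictions of $r$ to $S^{2m-1}\times\{y\}$, for $y\in D^k$, are also based, and for $y=x\in S^{k-1}$ the restriction is $w_x\circ f\circ\tau(x)$. Therefore
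\begin{equation}\label{eq:null}
x\longmapsto w_x\circ f\circ\Sigma v_x\quad\text{is null in }\Map(S^{2m-1},S^m).
\end{equation}

\smallskip
\emph{Step 2: desuspension.} The connecting homomorphism
\[
\partial\colon\pi_{m+k-1}(S^m)\longrightarrow\pi_{m+k-2}(S^{m-1})
\]
of the Hopf fibration is injective, since $\pi_{m+k-1}(S^{2m-1})=0$. The composite $\partial\circ E$ is an isomorphism, since $\partial$ takes the identity of $S^m$ to a map of degree $\pm1$. Hence $E$ is onto, and so is $\pi_{k-1}(F_{m-1})\to\pi_{k-1}(F_m)$. Statement \eqref{eq:null} depends only on the homotopy class of the family $w_x$, so we may assume that $w_x=\Sigma u_x$ for a family $u_x$ in $F_{m-1}$.

\smallskip
\emph{Step 3: the Hopf invariant.} Apply $h$ to \eqref{eq:null}. By Lemma \ref{lem:h}, the family
\[
x\longmapsto(w_x\wedge1)\circ(1\wedge w_x)\circ h(f)\circ\Sigma^2v_x
\]
is null in $F_{2m}$. The factor $h(f)$ is a fixed element of $F_{2m}$, so
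\[
[w_x\wedge1]+[1\wedge w_x]\pm J(\tau)=0.
\]
The families $w_x\wedge1$ and $1\wedge w_x$ are conjugate by the map that swaps the factors of $S^m\wedge S^m$. This map lies in $F_{2m}$ because $m$ is even, so the two families have the same class. Thus $J(\tau)=\mp2[w_x\wedge1]$.
\end{proof}

\section*{\textbf{Part II: Gyrations of Projective Planes}}

Besides Bott periodicity \cite{Bo}, we use the following classical facts.

\begin{enumerate}
\item[(F1)] Left multiplication $L_u$ and right multiplication $R_u$ by the unit elements $u\in S^{m-1}\subset\F$ each give a generator of $\pi_{m-1}(\SO)$. If $\gamma$ generates $\pi_7(\SO)$ then $\gamma\circ\eta$ generates $\pi_8(\SO)$ and $\gamma\circ\eta^2$ generates $\pi_9(\SO)$. See \cite{ABS, Ke}.
\item[(F2)] The stable stems $\pi^s_1,\pi^s_2,\pi^s_3,\pi^s_4,\pi^s_{11}$ are cyclic of orders $2,2,24,1,504$ respectively \cite{To}, and $J\colon\pi_i(\SO)\to\pi^s_i$ is onto for $i=1,3,11$ \cite{Ad}.
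\item[(F3)] The octonions satisfy the Moufang identity $(uyu)z=u(y(uz))$. Their automorphism group $G_2$ is a subgroup of $\SO(7)$, with $\SO(7)/G_2\cong\R P^7$. See \cite{Ha}.
\item[(F4)] $\pi_{10}(\SO(8))\cong\Z/24\oplus\Z/8$ \cite{Ke}, and $\pi_{11}(\SO(16)/\SO(11))\cong\Z/2$ \cite[\S25]{St}.
\end{enumerate}

Theorem \ref{thm:A} requires only the assertions about $\pi_1(\SO)$ and $\pi_1^s$, and (F4) is needed only for $k=12$. For $k=2,4,12$, fact (F2) says that $J$ maps a cyclic group onto a cyclic group of even order. Hence, for these $k$,
\begin{equation}\label{eq:odd}
\text{if $\tau$ is odd then $J(\tau)$ is not divisible by $2$.}\tag{$\dagger$}
\end{equation}

\section{Computations for $\G^k_\tau(\C P^2)$ and $\G^k_\tau(\HH P^2)$}\label{sec:CH}

\begin{thm}\label{thm:assoc}
Let $\F$ be $\C$ or $\HH$ and let $k=m$. Then $\G^k_\tau(\F P^2)$ is diffeomorphic to $\G^k_0(\F P^2)$ for every $\tau$.
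\end{thm}

\begin{proof}
For a unit $u\in\F$ put $A_u(y,z)=(uy,z)$. Associativity gives $f\circ A_u=(L_u\oplus1)\circ f$, so $[A_u]$ is symmetric. By (F1) it generates $\pi_{m-1}(\SO(2m))$. Thus every twisting is symmetric, and Proposition \ref{prop:sym} applies.
\end{proof}

\begin{thm}\label{thm:h2}
If $\tau\in\pi_1(\SO(8))$ is non-zero then $\G^2_\tau(\HH P^2)\not\simeq\G^2_0(\HH P^2)$.
\end{thm}

\begin{proof}
Since $\pi_5(S^7)=0$, this follows from Theorem \ref{thm:obs} and \eqref{eq:odd}.
\end{proof}

\section{Computations for $\G^k_\tau(\OO P^2)$}\label{sec:O}

\noindent\textbf{The $k=2$ case.} The argument is the same as for $\HH P^2$.

\begin{thm}\label{thm:o2}
If $\tau\in\pi_1(\SO(16))$ is non-zero then $\G^2_\tau(\OO P^2)\not\simeq\G^2_0(\OO P^2)$.
\end{thm}

\begin{proof}
Since $\pi_9(S^{15})=0$, this follows from Theorem \ref{thm:obs} and \eqref{eq:odd}.
\end{proof}

\noindent\textbf{The $k=8,9,10$ cases.} Here the Moufang identity takes the place of associativity.

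\begin{thm}\label{thm:o8}
If $k$ is $8$, $9$ or $10$ then $\G^k_\tau(\OO P^2)$ is diffeomorphic to $\G^k_0(\OO P^2)$ for every $\tau$.
\end{thm}

\begin{proof}
For a unit $u\in\OO$ put $A_u(y,z)=(uyu,zu)$. By (F3),
\[
(uyu)\overline{(zu)}=(uyu)(\bar u\bar z)=u\big(y(u(\bar u\bar z))\big)=u(y\bar z).
\]
So $f\circ A_u=(L_u\oplus1)\circ f$, and $[A_u]\in\pi_7(\SO(16))$ is symmetric.

To identify this class, let $\rho_v$ denote the reflection of $\OO^2$ in the hyperplane orthogonal to $v\in S^{15}$. Then $\rho_{(u,0)}(y,z)=(-u\bar yu,z)$, and so
\[
A_u=\big(\rho_{(u,0)}\,\rho_{(1,0)}\big)\circ(1\oplus R_u).
\]
The first factor is a null family, because $S^7$ contracts in $S^{15}$. The second is a generator by (F1). Hence $[A_u]$ generates $\pi_7(\SO(16))$. Precomposing with $\eta$ and $\eta^2$ gives symmetric twistings that generate $\pi_8(\SO(16))$ and $\pi_9(\SO(16))$, again by (F1). In all three indices every twisting is therefore symmetric, and Proposition \ref{prop:sym} applies.
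\end{proof}

\noindent\textbf{The $k=4,12$ cases.} The symmetries now come from $G_2$.

\begin{lem}\label{lem:g2}
The inclusion $G_2\subset\SO(8)\subset\SO(16)$ is onto in $\pi_3$ and in $\pi_{11}$.
\end{lem}

\begin{proof}
We have $\SO(7)/G_2\cong\R P^7$ and $\SO(8)/\SO(7)\cong S^7$. Since $\pi_3(S^7)=0$ and $\pi_{11}(S^7)\cong\pi_4^s=0$, the inclusion $G_2\to\SO(8)$ is onto in both degrees. The inclusion $\SO(8)\to\SO(16)$ is an isomorphism in $\pi_3$.

For $\pi_{11}$, put $V_j=\SO(16)/\SO(j)$. The fibrations $S^j\to V_j\to V_{j+1}$ for $j=8,9,10$, with (F2) and (F4), give
\[
|\pi_{11}(V_8)|\leq|\pi^s_3|\cdot|\pi^s_2|\cdot|\pi^s_1|\cdot|\pi_{11}(V_{11})|=24\cdot2\cdot2\cdot2=192.
\]
Consider the exact sequence
\[
\pi_{11}(\SO(8))\to\pi_{11}(\SO(16))\to\pi_{11}(V_8)\xrightarrow{\ \partial\ }\pi_{10}(\SO(8))\to\pi_{10}(\SO(16))=0.
\]
By (F4), $\partial$ maps onto a group of order $192$. It is therefore injective, and so the first map is onto.
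\end{proof}

\begin{thm}\label{thm:o4}
Let $k$ be $4$ or $12$. Then $\G^k_\tau(\OO P^2)$ and $\G^k_\omega(\OO P^2)$ are diffeomorphic if $\tau-\omega$ is even, and are not homotopy equivalent if it is odd.
\end{thm}

\begin{proof}
An automorphism $g$ of $\OO$ preserves products, conjugates and norms, so $f\circ(g\oplus g)=(g\oplus1)\circ f$. By Lemma \ref{lem:g2}, any twisting $\alpha$ has the form $[g_x\oplus1]$ for a family $g_x$ in $G_2$. The families $g_x\oplus1$ and $1\oplus g_x$ are conjugate in $\SO(16)$, so
\[
2\alpha=[g_x\oplus1]+[1\oplus g_x]=[g_x\oplus g_x]
\]
is symmetric. Proposition \ref{prop:sym} now gives the first assertion.

For the second, we may assume that $\tau$ is odd and, by the first assertion, that $\omega=0$. The group $\pi_{k+7}(S^{15})$ is $\pi_{11}(S^{15})=0$ when $k=4$ and is $\pi^s_4=0$ when $k=12$. So Theorem \ref{thm:obs} and \eqref{eq:odd} show that $\G_\tau\not\simeq\G_0$.
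\end{proof}

\begin{rem}\label{rem:three}
For $k=4$, Theorem \ref{thm:o4} selects the first of the three counts $2,3,5$ allowed by \cite[Proposition 7.9]{CT}. For $k=12$, the counts $4,6,10$ in \cite[Proposition 8.16]{CT} are these numbers doubled. The doubling comes from \cite[Lemma 8.14(i)]{CT}, which would imply that $\G_\tau\not\simeq\G_0$ whenever $J(\tau)$ is not divisible by $3$. Twice a generator of $\pi_{11}(\SO(16))$ is a counterexample, by Theorem \ref{thm:o4}.

This can be confirmed without (F4). After inverting $2$ there are equivalences $\SO(2j+1)/\SO(2j-1)\simeq S^{4j-1}$, so $\SO(16)/\SO(7)$ becomes $14$-connected. Hence the image of $\pi_{11}(G_2)$ in $\pi_{11}(\SO(16))$ has index a power of $2$, and $2^i$ times a generator is symmetric for some $i$. Its image under $J$ is not divisible by $3$.
\end{rem}

\noindent\textbf{The classification.} It remains to collect the cases.

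\begin{proof}[Proof of Theorem \ref{thm:A}]
Part (i) is Theorem \ref{thm:assoc} for $\F=\C$. As $\pi_1(\SO(2m))$ has two elements, parts (ii) and (iii) are Theorems \ref{thm:h2} and \ref{thm:o2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
When $k=2$, the difference $\tau-\omega$ is even exactly when $\tau=\omega$. So part (i) follows from Theorem \ref{thm:A} for $k=2$ and from Theorem \ref{thm:o4} for $k=4,12$. In part (ii) there is nothing to prove if $\pi_{k-1}(\SO(2m))=0$. By Bott periodicity the other cases are $(\C,2)$, $(\HH,4)$, $(\OO,8)$, $(\OO,9)$ and $(\OO,10)$, and these are covered by Theorems \ref{thm:assoc} and \ref{thm:o8}.
\end{proof}

\end{document}
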